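\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nr}{\mathrm{N}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\Kb}{\overline{K}}

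\begin{document}

\title[Potential violations of the Hasse principle]
{Potential violations of the Hasse principle\\ for curves over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the function field analogue of a conjecture of Clark: every curve of positive genus over a global function field which has no rational points violates the Hasse principle over some finite extension. There is no restriction on the characteristic or the gonality, and the curve may be isotrivial. The main step is to show that a Grunwald problem of prime degree can always be solved by an extension over which the curve still has no points.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the ways in which a curve over a global function field can acquire local points without acquiring a global one. We begin with the setting.

Let $C$ be a smooth, projective, geometrically connected curve over a finite field $\F_q$ of characteristic $p$, and let $K=\F_q(C)$. Let $X$ be a smooth, projective, geometrically connected curve of genus $g$ over $K$. For a finite extension $L/K$, one says that $X$ \emph{violates the Hasse principle over $L$} if $X(L)$ is empty although $X$ has points over all completions of $L$. This can happen only if $g\geq 1$ and $X(K)=\emptyset$.

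Clark \cite{Clark} conjectured that for curves over number fields these two necessary conditions are sufficient for the existence of such an $L$. He proved this for all but finitely many Shimura curves $X_0^D(N)$ and $X_1^D(N)$ of squarefree level. Papikian \cite[\S7]{Pap} carried the argument over to function fields and applied it to modular curves of $\cD$-elliptic sheaves of large discriminant. Both authors rely on a theorem of Frey \cite{Frey}, and need the gonality of the curve to exceed twice the degree of the extension. The Diophantine stability theorems of Mazur and Rubin \cite{MR} also produce extensions of number fields without new points. Their degrees, however, are powers of primes from a set which depends on the curve, whereas in Clark's problem the local obstructions dictate which primes must divide $[L:K]$.

\vspace{0.1in}

Our main result is that Clark's conjecture holds for all curves over all global function fields: \emph{if $g\geq 1$ and $X(K)=\emptyset$, then $X$ violates the Hasse principle over infinitely many finite separable extensions of $K$} (Theorem \ref{thmClark}). We deduce it from a refinement of the Grunwald--Wang theorem: for every prime $r$, there is a cyclic extension $L/K$ of degree $r$ with finitely many prescribed completions and with $X(L)=\emptyset$. The cases $r\neq p$ and $r=p$ require different arguments; they are Theorems \ref{thmTame} and \ref{thmWild}. Under a mild condition on $X$ we obtain a similar statement in any given degree (Theorem \ref{thmAnyDegree}).

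The proof uses the places where $L/K$ is totally ramified. At such a place all conjugates of a point $P\in X(L)$ have the same reduction. We show that one such place, of large degree and suitably chosen, forces the sum of the conjugates to be linearly equivalent to $rQ$, with $Q$ in a finite set independent of $L$. Each totally ramified place then selects an element of this finite set. Artin reciprocity imposes linear relations on the selected elements, and we choose $L$ so that the relations have no solution. For $r=p$ one must also exclude purely inseparable points $Q$, and this is done by a local obstruction.

The first step is in the spirit of the Mordell--Weil sieve, cf.\ \cite{PV}. The linear relations are a form of R\'edei's matrix \cite{Redei}, and come from the descent on twists which also underlies \cite{MR}. We use Szpiro's height inequality, whose analogue over number fields is unknown. We therefore do not prove the conjecture in its original number field form.

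\section{Preliminaries}

From now on we assume that $g\geq 1$ and $X(K)=\emptyset$.

\subsection{Notation}
Fix an algebraic closure $\Kb$ of $K$, and put $G_F=\Aut(\Kb/F)$ for $K\subset F\subset\Kb$. For a place $v$, write $K_v$, $\cO_v$, $\fm_v$, $\F_v$ for the completion, its ring of integers, the maximal ideal and the residue field. For a finite separable extension $L/K$, let $d(L)$ be the degree of its discriminant. Density means Dirichlet density.

Let $\Pic^n$ be the degree $n$ component of the Picard scheme of $X$, and let $J=\Pic^0$. We regard $X$ as a subvariety of $\Pic^1$, and write $J[n]$ for the group of $n$-torsion points in $J(\Kb)$.

\subsection{Characters}\label{ssChar}
Let $r$ be a prime. A \emph{character} is a continuous homomorphism to $\Z/r$. By class field theory, a character $\chi$ of $G_K$ has local components $\chi_v:K_v^\times\to\Z/r$, and $\sum_v\chi_v(a)=0$ for $a\in K^\times$. If $M/K$ is finite and separable, then the component of $\chi|_{G_M}$ at $\fv\mid v$ is $\chi_\fv=\chi_v\circ\Nr_{M_\fv/K_v}$. Since $r$ is prime, the Grunwald--Wang theorem \cite[\S IX.2]{NSW} says that any finite family of local characters comes from a global one.

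Suppose $r=p$. The characters of $G_K$ correspond to the equations $x^p-x=f$ with $f\in K$, and likewise for $K_v$. With suitable sign conventions,
\begin{equation}\label{eqSchmid}
\chi_v(a)=\Tr_{\F_v/\F_p}\Res_v(f\,da/a);
\end{equation}
see \cite[\S XIV.5]{Serre}. Thus $\chi_v$ depends only on $f$ modulo $\fm_v$, and its restriction to $\cO_v^\times$ depends only on $f$ modulo $\cO_v$. If $f$ has a pole of order $m$ prime to $p$, then $\chi_v$ is ramified with conductor exponent $m+1$.

\subsection{Traces of points}\label{ssTr}
Fix an integer $n\geq 2$. If $L/K$ is separable of degree $n$ and $P\in X(L)$, let $\Tr(P)\in\Pic^n(K)$ be the class of the sum of the images of $P$ under the $n$ embeddings of $L$ into $\Kb$. For $D\in\Pic^n(K)$, put
$$
Z_D=\{Q\in X(\Kb)\ |\ nQ=D\text{ in }\Pic^n(\Kb)\}.
$$
This is a finite $G_K$-stable set. If $g\geq 2$, let $\cD$ be the set of $D\in \Pic^n(K)$ with $Z_D\neq\emptyset$. If $g=1$, let $\cD$ be a set of representatives for $\Pic^n(K)$ modulo $nJ(K)$. In both cases put $Z=\bigcup_{D\in\cD}Z_D$.

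\begin{lem}\label{lemSidon}
Assume $g\geq 2$ and $0\neq t\in J(\Kb)$. There are at most two points $Q\in X(\Kb)$ with $Q+t\in X(\Kb)$.
\end{lem}
\begin{proof}
Let $Q_1\neq Q_2$ be such points, and put $Q_i'=Q_i+t$. The effective divisors $Q_1'+Q_2$ and $Q_1+Q_2'$ are distinct and linearly equivalent. Hence $X_{\Kb}$ is hyperelliptic, and $Q_2$ is the image of $Q_1'$ under the hyperelliptic involution. So $Q_1$ determines $Q_2$.
\end{proof}

Suppose that $g\geq 2$ and $X$ is \emph{isotrivial}, i.e., $X_{\Kb}$ comes from a curve $X_0$ over a finite field $k$. Since the scheme of isomorphisms is finite and unramified, $X$ and $X_0$ become isomorphic over $K^\sep$. Enlarge $k$ so that all isomorphisms between Galois conjugates of $X_0$ are defined over $k$. These isomorphisms commute with the $k$-Frobenius endomorphisms. Therefore the $k$-Frobenius of $X_0$ descends to an endomorphism $\Phi$ of $X$ over $K$, which is bijective on $X(\Kb)$.

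\begin{lem}
The sets $\cD$ and $Z$ are finite.
\end{lem}
\begin{proof}
For $g=1$ this follows from the finite generation of $J(K)$. Let $g\geq 2$. Two conjugates of a point of $Z$ differ by an element of $J[n]$. By Lemma \ref{lemSidon}, all but finitely many $Q\in Z$ are therefore fixed by $G_K$. A fixed $Q$ is purely inseparable over $K$ of degree at most $n^{2g}$, so all such points lie in $X(K')$ for one finite extension $K'/K$. If $X$ is not isotrivial, then $X(K')$ is finite by Samuel's theorem \cite{Samuel}. If $X$ is isotrivial, then there is no such $Q$, since a power of $\Phi$ would map it to $X(K)$.
\end{proof}

Fix a finite Galois extension $M/K$ such that $G_M$ acts trivially on $Z$, on $J[n^2]$ and on the $n$-th roots of unity. Put $G=\Gal(M/K)$. By generic flatness, there is a finite non-empty set $\Sigma_0$ of places of $K$ such that, for $w\notin\Sigma_0$ and any extension of $w$ to $\Kb$:
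\begin{enumerate}
\item $M/K$ is unramified at $w$, and $X$ has good reduction at $w$;
\item reduction is a bijection from $J[n]$ to the $n$-torsion of $J(\overline{\F}_w)$;
\item for $D\in\cD$, reduction is a bijection from $Z_D$ to the set of $x\in X(\overline{\F}_w)$ such that $nx$ is the reduction of $D$.
\end{enumerate}

Now suppose that $L/K$ is totally ramified at $w\notin\Sigma_0$, and let $P\in X(L)$. All conjugates of $P$ reduce to the same point $\overline{P}\in X(\F_w)$, so
\begin{equation}\label{eqRed}
\Tr(P)\text{ reduces to }n\overline{P}.
\end{equation}
Assume in addition that $\Tr(P)=D\in\cD$. Then for each place $\fw\mid w$ of $M$ there is a unique point
$$
Q_\fw\in Z_D
$$
whose reduction at $\fw$ is $\overline{P}$. Since $\overline{P}$ is rational over $\F_w$,
\begin{equation}\label{eqEquiv}
Q_{\gamma\fw}=\gamma Q_\fw\qquad(\gamma\in G).
\end{equation}
In particular, $Q_\fw$ is fixed by the Frobenius element of $\fw$.

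\subsection{Heights}
Let $h$ be an absolute Weil height on $X(\Kb)$ attached to an ample divisor. We refer to \cite{Lang} for the basic properties of heights.

\begin{lem}\label{lemHeight}
Assume $g\geq 2$. There is a constant $c_0=c_0(X,n)$ with the following property. If $L/K$ is separable of degree $n$ and $X(L)\neq\emptyset$, then some $P\in X(L)$ satisfies $h(P)\leq c_0(d(L)+1)$.
\end{lem}
\begin{proof}
Fix a finite Galois extension $K'/K$ over which $X$ has semistable reduction everywhere, and is constant if it is isotrivial. By the Riemann--Hurwitz formula, the genus of $LK'$ is $O(d(L)+1)$.

Suppose $X$ is not isotrivial. We use the following inequality of Szpiro \cite{Szpiro}; see also \cite{Kim}. Consider a non-isotrivial semistable fibration of genus $g\geq 2$ over a curve of genus $b$, with $s$ singular fibres and relative dualizing sheaf $\omega$. Every section $E$ satisfies
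$$
\omega\cdot E\leq c(g)\,p^e\,(b+s+1),
$$
where $p^e$ is the degree of modular inseparability, which is unchanged by separable base change. Applied over $LK'$, this gives the bound for every $P\in X(L)$.

Suppose $X$ is isotrivial. A point $P\in X(L)$ is a morphism from the curve with function field $LK'$ to $X_0$. If it is constant, then $h(P)=O(1)$. If its inseparable degree is at least $\#k$, then $P=\Phi(P')$ for a unique $P'\in X(K^\sep)$, and $P'\in X(L)$ by uniqueness. So we may assume that the inseparable degree is less than $\#k$. The Riemann--Hurwitz formula then bounds the degree of the morphism, and hence $h(P)$, by $O(d(L)+1)$.
\end{proof}

\section{Totally ramified places}

\begin{thm}\label{thmAnyDegree}
Let $n\geq 2$. Assume that for each $D\in\cD$ some element of $G_K$ has no fixed point in $Z_D$. Let $S$ be a finite set of places of $K$, and for $v\in S$ let $E_v$ be an \'etale $K_v$-algebra of degree $n$. Then there are infinitely many separable extensions $L/K$ of degree $n$ such that $L\otimes_KK_v\cong E_v$ for $v\in S$ and $X(L)=\emptyset$.
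\end{thm}

\begin{rem}
If $p\nmid n$, then the points of $Z$ are separable over $K$, so none of them is fixed by $G_K$. In this case the hypothesis holds whenever each $Z_D$ is a single Galois orbit. It is vacuous if, moreover, no two distinct points of $X(\Kb)$ differ by an element of $J[n]$. It fails, for instance, when $n=2$ and $X$ is a hyperelliptic curve such that every element of $G_K$ fixes a Weierstrass point. Sections \ref{SecRec}--\ref{SecWild} deal with such curves.
\end{rem}

The theorem rests on the next proposition, which will be used again later.

\begin{prop}\label{propTrace}
For every $c>0$ there is a set $\cE_c\supset\Sigma_0$ of places of $K$, of density zero, with the following property. Let $L/K$ be separable of degree $n$, and totally ramified at a place $w\notin\cE_c$ with $d(L)\leq c\deg(w)$. If $X(L)\neq\emptyset$, then $\Tr(P)\in\cD$ for some $P\in X(L)$.
\end{prop}
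\begin{proof}
If $g=1$, it suffices to translate a point of $X(L)$ by an element of $J(K)$. Assume $g\geq 2$. Embed $\Pic^n$ in a projective space over $K$, and choose finitely many forms which cut out the image $X_n$ of $X$ under $Q\mapsto nQ$. Note that $\cD=X_n(K)$. We put into $\cE_c$ the finitely many places at which these data do not extend to integral models.

Let $\deg(w)=\delta$, and choose $P$ as in Lemma \ref{lemHeight}. By functoriality of heights, $x=\Tr(P)$ has height at most $c_1\delta$, where $c_1$ depends only on $X$, $n$ and $c$. Let $B_\delta$ be the set of all points of $\Pic^n(K)$ of height at most $c_1\delta$. The group $J(K)$ is finitely generated, say of rank $\rho$, and the N\'eron--Tate height is a positive definite quadratic form on $J(K)\otimes\mathbb{R}$. Hence $\#B_\delta=O(\delta^{\rho/2})$.

Let $y\in B_\delta-\cD$. One of the chosen forms does not vanish at $y$. By the product formula, the degrees of the places at which $y$ reduces into $X_n$ add up to $O(\delta)$. In particular, there are $O(1)$ such places of degree $\delta$. Put these places into $\cE_c$, for all $\delta$ and all $y\in B_\delta-\cD$. Then $\cE_c$ contains $O(\delta^{\rho/2})$ places of degree $\delta$, so it has density zero.

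By (\ref{eqRed}), the point $x\in B_\delta$ reduces into $X_n$ at $w$. If $w\notin\cE_c$, it follows that $x\in\cD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmAnyDegree}]
By Chebotarev's theorem, there are distinct places $u_D\notin S\cup\Sigma_0$, for $D\in\cD$, such that the Frobenius elements at $u_D$ have no fixed point in $Z_D$. Add them to $S$, and take for $E_{u_D}$ a totally ramified separable extension of degree $n$. We may assume $S\neq\emptyset$. Fix a place $\infty\notin S$.

Let $w\notin S\cup\{\infty\}$. By the Riemann--Roch theorem and Krasner's lemma, there is a monic polynomial of degree $n$ over $K$ which defines $E_v$ for $v\in S$, is Eisenstein at $w$, and has coefficients which are bounded at $S$, integral outside $S\cup\{\infty\}$, and have poles of order $O(\deg(w))$ at $\infty$. It defines a separable field extension $L$, totally ramified at $w$, with $d(L)\leq c\deg(w)$ for a constant $c$ independent of $w$.

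Take $w\notin\cE_c$. If $X(L)\neq\emptyset$, then some $P\in X(L)$ has trace $D\in\cD$. By (\ref{eqEquiv}), a Frobenius element at $u_D$ has a fixed point in $Z_D$, a contradiction. Varying $w$ gives infinitely many fields.
\end{proof}

\section{A reciprocity relation}\label{SecRec}

For the rest of the paper, $n=r$ is a prime.

\begin{prop}\label{propRec}
Let $\Sigma\supset\Sigma_0$ be a finite set of places of $K$, and fix a character $\chi_v$ of $K_v^\times$ for each $v\in\Sigma$. There are open subgroups of finite index $U_\fv\subset M_\fv^\times$, for $\fv\mid\Sigma$, with the following property.

Let $\chi\neq 0$ be a character of $G_K$ with these components. Let $L/K$ be the corresponding cyclic extension, and $T$ the set of its ramified places outside $\Sigma$. Let $P\in X(L)$ have trace $D\in\cD$. If $\pi\in M^\times$ lies in $U_\fv$ for all $\fv\mid\Sigma$ and is a unit at the places not above $\Sigma\cup T$, then for every $Q\in Z_D$
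\begin{equation}\label{eqRec}
\sum_{\fw\mid T}\chi_\fw(\pi)\,(Q_\fw-Q)=0\quad\text{in }J[r].
\end{equation}
\end{prop}
\begin{proof}
Let $A\cong J^{r-1}$ be the kernel of the sum map $J^r\to J$. Let $\sigma$ be the automorphism of $A$ given by $(\sigma a)_i=a_{i+1}$, $i\in\Z/r$. As $1+\sigma+\dots+\sigma^{r-1}=0$ on $A$, we have $r=(\sigma-1)\eta$ for some $\eta\in\Z[\sigma]$. Thus $\sigma-1$ is an isogeny. Its kernel on $\Kb$-points is $J[r]$, embedded diagonally.

Let $s\in\Gal(L/K)$ satisfy $\chi(s)=1$. Since $\Tr(P)=rQ$, the point $a=(s^iP-Q)_i$ lies in $A(\Kb)$, and $\gamma a=\sigma^{\chi(\gamma)}a$ for $\gamma\in G_M$. Choose $b\in A(\Kb)$ with $(\sigma-1)b=a$, and put
$$
\xi(\gamma)=\sigma^{\chi(\gamma)}b-\gamma b\qquad(\gamma\in G_M).
$$
Both $G_M$ and $\sigma$ act trivially on $J[r]$. Hence $\xi$ is a continuous homomorphism $G_M\to J[r]$, independent of the choice of $b$. We compute its local components $\xi_\fv$.

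Suppose $\fv$ is not above $\Sigma\cup T$, and let $\gamma$ be in an inertia group at $\fv$. Then $\chi(\gamma)=0$, and $b$ and $\gamma b$ have the same reduction. So $\xi(\gamma)=0$, i.e., $\xi_\fv$ is unramified.

Suppose $\fw\mid T$, and put $t=Q_\fw-Q\in J[r]$. The points $a$ and $t$ have the same reduction. By property (2) of $\Sigma_0$, there is $b_0\in A(\Kb)$ with $(\sigma-1)b_0=t$ which has the same reduction as $b$. It is killed by $r^2$, so it is fixed by $G_M$. Hence, for $\gamma$ in the decomposition group, $\xi(\gamma)$ has the same reduction as $\sigma^{\chi(\gamma)}b_0-b_0=\chi(\gamma)t$. This shows that $\xi_\fw=\chi_\fw\cdot(Q_\fw-Q)$.

Suppose $\fv\mid v\in\Sigma$. The point $a$ is rational over a finite, possibly inseparable, extension $E$ of $M_\fv$ which depends only on $\chi_v$ and $Z$, and which splits $\chi_v$. We may take $b=\eta b'$ with $rb'=a$. Factor multiplication by $r$ as a purely inseparable isogeny $A\to A'$ followed by an \'etale isogeny $A'\to A$. The image of $A'(E)$ is open in the compact group $A(E)$, so it has finite index. Hence the preimage of $A(E)$ in $A'$ is rational over a single finite separable extension of $E$. Consequently $\xi$ vanishes on an open subgroup of the decomposition group at $\fv$ which depends only on $\chi_v$. Let $U_\fv$ be the corresponding norm group; then $\xi_\fv(U_\fv)=0$.

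Now (\ref{eqRec}) is the reciprocity law $\sum_\fv\xi_\fv(\pi)=0$.
\end{proof}

\section{Extensions of degree prime to $p$}\label{SecTame}

\begin{thm}\label{thmTame}
Let $r\neq p$ be a prime. Let $S$ be a finite set of places of $K$, and let $\chi_v:K_v^\times\to\Z/r$ be a character for each $v\in S$. There are infinitely many non-zero characters of $G_K$ with these components such that the corresponding cyclic extension $L/K$ satisfies $X(L)=\emptyset$.
\end{thm}

It suffices to find one character, since we can always require ramification at one more place. Recall that $G_K$ has no fixed point in $Z$, because $r\neq p$.

We first treat $g=1$. Let $D\in\cD$. Then $Z_D$ is a non-trivial torsor under $J[r]\cong\F_r^2$. Consider the image of $G_{K(\mu_r)}$ in the affine group of $Z_D$, and let $\Delta$ be a Sylow $r$-subgroup of this image. Restriction to a subgroup of index prime to $r$ is injective on $H^1(\,\cdot\,,J[r])$, so $\Delta$ has no fixed point. Either $\Delta$ contains a non-trivial translation, or it embeds in $\mathrm{GL}_2(\F_r)$ and is cyclic. In both cases some element of $G_{K(\mu_r)}$ has no fixed point in $Z_D$.

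Choose distinct places $u_D\notin S\cup\Sigma_0$ with such Frobenius elements. As $\mu_r\subset K_{u_D}$, there is a ramified character of $K_{u_D}^\times$. By the Grunwald--Wang theorem, there is a non-zero $\chi$ which has the given components and is ramified at every $u_D$. If $X(L)\neq\emptyset$, then some $P\in X(L)$ has trace $D\in\cD$, and this contradicts (\ref{eqEquiv}) at $u_D$.

\vspace{0.1in}

In the remainder of the section $g\geq 2$. Choose a character $\chi_0$ of $G_K$ with the given components. Let $\Sigma$ be a finite set containing $S$, $\Sigma_0$ and the places where $\chi_0$ ramifies. Apply Proposition \ref{propRec} to the components of $\chi_0$ at $\Sigma$. Put
$$
V=\{a\in K^\times\ |\ \ord_v(a)\in r\Z\text{ for all }v\notin\Sigma\}.
$$
The group $V/K^{\times r}$ is finite. Fix a finite Galois extension $M'/K$, unramified outside $\Sigma$, which contains the $r$-th roots of the elements of $V$ and the class field of $M$ attached to $\prod_{\fv\mid\Sigma}U_\fv\times\prod_{\fv\nmid\Sigma}\cO_\fv^\times$.

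Let $w\notin\Sigma$ split completely in $M'$, and let $\fw\mid w$ be a place of $M$. By class field theory, there is $\pi\in M^\times$ which lies in $U_\fv$ for all $\fv\mid\Sigma$ and whose divisor away from $\Sigma$ is $\fw$. We call $\pi$ a \emph{generator} of $\fw$.

\begin{lem}\label{lemCheb}
Let $\pi_1,\dots,\pi_s$ be generators of places $\fw_1,\dots,\fw_s$ lying over distinct places of $K$ which split completely in $M'$. Let $\tau\in\Gal(M'/K(\mu_r))$, let $\Delta$ be the image of $\langle\tau\rangle$ in $G$, and let $y_{i,\gamma}\in\Z/r$ be given for $1\leq i\leq s$ and $\gamma\in G/\Delta$. Then there is a set of places $w\notin\Sigma$ of $K$, not of density zero, each of which admits a place $\fw\mid w$ of $M'$ with Frobenius element $\tau$ and a non-zero character $\theta$ of $\cO_w^\times$ such that
$$
\theta(\Nr_{M_{\gamma\fw}/K_w}\pi_i)=y_{i,\gamma}\quad\text{for all }i,\gamma.
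$$
Here $\fw$ also denotes the induced place of $M$.
\end{lem}
\begin{proof}
Let $F\subset M'$ be the fixed field of $\tau$. It contains $\mu_r$ and the elements $\rho_{i,\gamma}=\prod_{\delta\in\Delta}\delta\gamma^{-1}\pi_i$. Away from $\Sigma$, the divisors of these elements in $M'$ are non-zero, reduced and pairwise disjoint. So the $\rho_{i,\gamma}$ are independent modulo $r$-th powers in $M'$.

Identify $\mu_r$ with $\Z/r$. By Kummer theory and Chebotarev's theorem, a set of places of $F$ of positive density have Frobenius element $\tau$ in $M'/F$ and $r$-th power residue symbol $y_{i,\gamma}$ at $\rho_{i,\gamma}$. We may keep only those which have degree one over $K$. Let $w$ be the place below such a place, let $\fw$ be the place of $M'$ above it, and let $\theta$ be the power residue symbol. Then $\Nr_{M_{\gamma\fw}/K_w}\pi_i=\rho_{i,\gamma}$ in $K_w$, which gives the claim.
\end{proof}

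The lemma controls the symbols of a generator at places chosen later. It gives no control over the symbols at the conjugates of its own place; these are spins in the sense of \cite{FIMR}. We avoid them by choosing the symbols which we do control at random.

Fix a large integer $k$, and put $\tau_1=\dots=\tau_k=\tau_{k+1}=1$. If $r=2$, then for each $G$-orbit of size two in $Z$ choose an element of $\Gal(M'/K)$ which exchanges its two points, and append this element to the list twice. We obtain a list $\tau_1,\dots,\tau_{k+m}$, with $m$ independent of $k$. Let $\Delta_j$ be the image of $\langle\tau_j\rangle$ in $G$. Take independent, uniformly distributed random elements
$$
y_{i,j,\gamma}\in\Z/r\qquad(1\leq i\leq k,\quad i<j\leq k+m,\quad\gamma\in G/\Delta_j).
$$
We call the elements with first index $i$ the \emph{$i$-th row}.

For $j=1,\dots,k+m$ in turn, apply Lemma \ref{lemCheb} to $\tau_j$, to the generators $\pi_i$ already chosen, and to the values $y_{i,j,\gamma}$. This gives a new place $w_j$, together with $\fw_j$ and $\theta_j$. For $j\leq k$, choose also a generator $\pi_j$ of $\fw_j$. We make these choices by a rule fixed in advance. Then the data with index at most $i$ depend only on the rows $1,\dots,i-1$.

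A \emph{candidate} is a tuple $(D,Q_1,\dots,Q_{k+m})$ with $D\in\cD$, $Q_j\in Z_D$ and $\tau_jQ_j=Q_j$. For $1\leq i\leq k$, consider the relation
\begin{equation}\label{eqRow}
\sum_{j>i}\ \sum_{\gamma\in G/\Delta_j}y_{i,j,\gamma}\,(\gamma Q_j-Q_i)
+\sum_{\substack{j\leq i,\ \gamma\in G\\ (j,\gamma)\neq(i,1)}}\theta_j(\gamma^{-1}\pi_i)\,(\gamma Q_j-Q_i)=0,
\end{equation}
where in the second sum $M$ is embedded in $K_{w_j}$ by means of $\fw_j$.

\begin{lem}\label{lemRandom}
If $k$ is large enough, then for some choice of the $y_{i,j,\gamma}$ no candidate satisfies all $k$ relations \eqref{eqRow}.
\end{lem}
\begin{proof}
The set $Z_D$ lies in $\{x\in\Pic^1(\Kb)\ |\ rx=D\}$, which is an affine space over $\F_r$ with $B=r^{2g}$ points. Given a candidate, let $H_i$ be the affine span of the points $\gamma Q_j$ with $j\geq i$ and $\gamma\in G$.

We claim that $\#H_{k+1}\geq 3$. The points which span $H_{k+1}$ form a $G$-stable set without fixed points, so there are at least two of them. This suffices if $r$ is odd. If $r=2$ and there were exactly two, they would be exchanged by some $\tau_j$ with $j>k$, contrary to $\tau_jQ_j=Q_j$.

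By Lemma \ref{lemSidon}, an affine subspace with at least three points is not contained in $X(\Kb)$. Hence
\begin{equation}\label{eqSparse}
\#(Z_D\cap H_{i+1})\leq(1-B^{-1})\,\#H_{i+1}\qquad(1\leq i\leq k).
\end{equation}

Fix a candidate, and condition on the rows $1,\dots,i-1$. These determine whether the relations with index less than $i$ hold, and they determine the second sum in (\ref{eqRow}). The first sum is uniformly distributed in a subgroup of $J[r]$ with at least $\#H_{i+1}$ elements. So the candidate satisfies all $k$ relations with probability at most $\prod_{i=1}^k(\#H_{i+1})^{-1}$.

We sum this bound over all candidates. First choose $D$ and $Q_{k+1},\dots,Q_{k+m}$, and then $Q_k,Q_{k-1},\dots,Q_1$, giving each choice of $Q_i$ the weight $(\#H_{i+1})^{-1}$. By (\ref{eqSparse}), the choices with $Q_i\in H_{i+1}$ have total weight at most $1-B^{-1}$. The other choices have total weight at most $B$. They increase the dimension of the span, so they occur for at most $2g$ indices $i$. Thus the expected number of candidates satisfying all the relations is at most
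$$
\#\cD\cdot B^m\sum_{e=0}^{2g}\binom{k}{e}B^e(1-B^{-1})^{k-e},
$$
which tends to $0$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmTame}]
Fix data as in Lemma \ref{lemRandom}. Apply Lemma \ref{lemCheb} once more, to $\pi_1,\dots,\pi_k$, with $\tau=1$ and all values equal to $0$. We obtain a place $w_*\notin\cE_r$ of arbitrarily large degree, and a character $\theta_*$. Let $T=\{w_1,\dots,w_{k+m},w_*\}$.

At a place of $T$, an element $a\in V$ is a unit times an $r$-th power. So $\theta_j(a)$ makes sense, and it is determined by the action of $\tau_j$ on $\sqrt[r]{a}$. It vanishes if $\tau_j=1$. The remaining $\tau_j$ occur in pairs, and only for $r=2$. Therefore $\theta_*+\sum_j\theta_j$ vanishes on $V$.

By class field theory, this is the condition for the existence of a character $\chi_1$ of $G_K$ which is trivial at $\Sigma$, unramified outside $T$, and given by $\theta_j$ and $\theta_*$ on the units at the places of $T$. Let $L$ be the cyclic extension attached to $\chi=\chi_0+\chi_1$. If $\deg(w_*)$ is large, then $d(L)\leq r\deg(w_*)$.

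Suppose $X(L)\neq\emptyset$. By Proposition \ref{propTrace}, some $P\in X(L)$ has trace $D\in\cD$. Put $Q_j=Q_{\fw_j}$. By (\ref{eqEquiv}), these points form a candidate. Apply (\ref{eqRec}) with $\pi=\pi_i$ and $Q=Q_i$. The term at $\fw_i$ and the terms above $w_*$ vanish, and what remains is (\ref{eqRow}). This holds for all $i\leq k$, a contradiction.
\end{proof}

\section{Extensions of degree $p$}\label{SecWild}

\begin{thm}\label{thmWild}
The conclusion of Theorem \ref{thmTame} also holds for $r=p$.
\end{thm}

Here there are many more local characters, and all symbols can be prescribed. The new difficulty is that $Z$ may contain points fixed by $G_K$, namely purely inseparable points. The relations (\ref{eqRec}) hold trivially when all $Q_\fw$ are equal to such a point. We exclude this locally.

\begin{lem}\label{lemLocal}
Let $D\in\cD$, let $Q\in Z_D$ be fixed by $G_K$, and let $u\notin\Sigma_0$ split completely in $M$. There is a ramified cyclic extension $E/K_u$ of degree $p$ such that no point $P\in X(E)-X(K_u)$ with trace $D$ has the same reduction as $Q$.
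\end{lem}
\begin{proof}
Assume that every $E$ has such a point. Write $\ord$ for the valuation of $\overline{K}_u$ extending $\ord_u$.

The reduction of $Q$ is an $\F_u$-point. Choose a rational function $z$ on $X_{K_u}$ which lifts a local parameter at this point. It identifies the residue disc of $Q$ with the open unit disc. Put $\alpha=z(Q)$. Since $Q$ is purely inseparable over $K$, is not rational, and $K_u/K$ is separable, we have $\alpha\notin K_u$.

An effective divisor of degree $p$ in the disc corresponds to a polynomial
$$
F(z)=z^p+a_{p-1}z^{p-1}+\dots+a_1z+a_0,
$$
and the $a_i$ are local coordinates on $\Sym^pX$. Let $Y\subset\Sym^pX$ be the fibre over $D$. It is geometrically a projective space, of some dimension $\nu$. By the theorems of Riemann--Roch and Clifford, $\nu\leq p-1$, with equality only if $g=1$ or $p=2$.

Let $E$ run through a sequence of extensions whose conductors tend to infinity, and let $P$ be the corresponding points. The minimal polynomials $F$ of $z(P)$ give points of $Y(K_u)$ with fixed reduction, and these form a compact set. The differences of the conjugates of $z(P)$ tend to $0$. Hence any limit point is a divisor $pQ'$ with $Q'\in Z_D$ in the disc, and $Q'=Q$ by property (3) of $\Sigma_0$. We conclude that
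$$
\alpha^p\in K_u,\qquad F\to z^p-\alpha^p,\qquad z(P)\to\alpha.
$$
In particular $K_u(\alpha)=K_u^{1/p}$. Put $t=a_0+\alpha^p$ and $a=(a_1,\dots,a_{p-1})$. Then $(t,a)$ are local coordinates at the $K_u$-point $pQ$ of $\Sym^pX$.

Next we show that the direction of $a$ can be prescribed. Let $b=(b_1,\dots,b_{p-1})$ be a non-zero vector over $K_u$. Choose $b_0\in K_u$ so that $\beta=\sum_{i=0}^{p-1}b_i\alpha^i$ has $\ord(\beta)\notin\Z$. Let $\varpi$ be a uniformizer of $K_u$. For large $k$ put
$$
\epsilon=\varpi^{k(p-1)},\qquad E_k=K_u(y),\qquad y^p-\epsilon y=\beta^p.
$$
Then $E_k/K_u$ is cyclic and ramified, and its conductor tends to infinity with $k$. The conjugates of $y$ are $y+j\varpi^k$, $j\in\F_p$. Moreover $y\to\beta$, and $\ord(y)=\ord(\beta)$.

Write $z(P)=c_k(y)$, with $c_k$ a polynomial over $K_u$ of degree less than $p$. The terms of $c_k(y)$ have distinct valuations, so the $c_k$ are bounded. They therefore converge to the unique polynomial $c$ of degree less than $p$ with $c(\beta)=\alpha$. Now
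$$
\sum_{i=1}^{p-1}ia_i\,z(P)^{i-1}=F'(z(P))=\prod_{j\in\F_p^\times}\bigl(c_k(y)-c_k(y+j\varpi^k)\bigr)
=-\epsilon\bigl(c'(\beta)^{p-1}+o(1)\bigr).
$$
The chain rule for derivations of $K_u^{1/p}/K_u$ gives $c'(\beta)^{-1}=\sum_iib_i\alpha^{i-1}$. Since $1,\alpha,\dots,\alpha^{p-2}$ are linearly independent over $K_u$, it follows that
\begin{equation}\label{eqDir}
a=\epsilon(\lambda b+o(1)),\qquad\text{where }\lambda=-c'(\beta)^p\in K_u^\times.
\end{equation}
We distinguish three cases.

\emph{Case 1: $\nu\leq p-2$.} The points $F$ have $a\neq 0$. So $a$ defines a rational map $Y\dashrightarrow\PP^{p-2}$. The closure of its graph is irreducible of dimension $\nu$, and its fibre over $pQ$ is a proper closed subset. This fibre has dimension less than $p-2$, so we can choose $b$ whose class does not lie in it. This contradicts (\ref{eqDir}).

In the other cases $\nu=p-1$, so $Y$ is a smooth hypersurface in $\Sym^pX$. Let $e$ be its intersection multiplicity at $pQ$ with the curve $\{a=0\}$, which parametrizes the divisors $pQ'$. It is finite because $Z_D$ is finite. If $g=1$, the map from this curve to $\Pic^p$ is geometrically the Verschiebung, so $e=1$ if $J$ is ordinary and $e=p$ otherwise.

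\emph{Case 2: $\nu=p-1$ and $e\geq 2$.} Here $p=2$ or $e=p$, so $e\nmid p-1$. Near $pQ$, the equation of $Y$ reads
$$
\ell(a)+o(|a|)=\kappa\,t^e(1+o(1)),
$$
where $\kappa\in K_u^\times$ and $\ell$ is a linear form. Since $Y$ is smooth, $\ell\neq 0$. Choose $b$ with $\ell(b)\neq 0$. By (\ref{eqDir}),
$$
k(p-1)+\ord(\lambda\ell(b))\equiv\ord(\kappa)\pmod e
$$
for all large $k$. This is impossible.

\emph{Case 3: $\nu=p-1$ and $e=1$.} We find $x\in K_u^\times-K_u^{\times p}$ such that the characters of all extensions $E$ of large conductor take the same value at $x$. This is absurd, since we may add to these characters a fixed character which is non-zero at $x$.

Suppose $p=2$. Then $a_1$ is a local parameter on $Y$, and $a_0=\alpha^2+\kappa a_1+a_1^2\,\phi(a_1)$, with $\kappa\in K_u$ and $\phi$ a convergent power series. The Artin--Schreier class of $E$ is that of $a_0/a_1^2$. For small $a_1$, this is the class of $x/a_1^2+\phi(0)$, where $x=\alpha^2+\kappa^2$ is not a square in $K_u$. The form $(x/a_1^2)\,dx/x=d(x/a_1^2)$ has residue zero. By (\ref{eqSchmid}), the value of the character at $x$ does not depend on $E$.

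Suppose $g=1$ and $J$ is ordinary. Let $\mathrm{Fr}:J\to J^{(p)}$ and $\mathrm{Ver}:J^{(p)}\to J$ be the Frobenius and the Verschiebung. Since $u\notin\Sigma_0$, the reduction of $J$ is ordinary, so $\mathrm{Ver}$ is an isomorphism of formal groups. Since $u$ splits in $M$, the group scheme $\ker(\mathrm{Ver})$ is constant over $K_u$, and its dual $\ker(\mathrm{Fr})$ is $\mu_p$. For a finite separable extension $E'/K_u$, flat cohomology gives a homomorphism
$$
\delta:J^{(p)}(E')\to E'^\times/E'^{\times p}
$$
with kernel $\mathrm{Fr}(J(E'))$, which takes traces to norms.

Choose $Q_1\in X(K_u)$ in the disc. The point $Q-Q_1$ lies in the formal group and is not rational over $K_u$. The point $R=\mathrm{Fr}(Q-Q_1)=\mathrm{Ver}^{-1}(D-pQ_1)$ is rational. Hence $x=\delta(R)$ is not a $p$-th power. On the other hand, $R$ is the trace of $\mathrm{Ver}^{-1}(P-Q_1)\in J^{(p)}(E)$. So $x$ is a norm from every $E$, and all the characters vanish at $x$.
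\end{proof}

\begin{proof}[Proof of Theorem \ref{thmWild}]
Again it suffices to find one character. Put $\Sigma=S\cup\Sigma_0$, choose $\chi_v$ arbitrarily for $v\in\Sigma-S$, and let $U_\fv$ be as in Proposition \ref{propRec}. We choose the remaining ramification in three steps.

First, for each $Q\in Z$ fixed by $G_K$, choose a place $u_Q\notin\Sigma$ which splits completely in $M$, and a character $\chi_{u_Q}$ defining an extension as in Lemma \ref{lemLocal}. Take these places distinct, and let $T_0$ be their set. If there is no such $Q$, let $T_0$ consist of one completely split place outside $\Sigma$, with any ramified character.

Second, let $i=(\fu,\fu')$ run through the ordered pairs of distinct places of $M$ above $T_0$. The group
$$
\prod_{\fv\mid\Sigma}U_\fv\times\prod_{\fv\mid T_0}\ker(\chi_\fv)\times\prod_{\fv\nmid\Sigma\cup T_0}\cO_\fv^\times
$$
has open image of finite index in the idele class group of $M$. By Chebotarev's theorem, there are distinct places $w_i\notin\Sigma\cup T_0$ which split completely in $M$, places $\fw_i\mid w_i$, and elements $\pi_i\in M^\times$ such that:
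\begin{itemize}
\item $\pi_i\in U_\fv$ for $\fv\mid\Sigma$, and the divisor of $\pi_i$ away from $\Sigma\cup T_0$ is $\fw_i$;
\item $\chi_\fu(\pi_i)=1$, $\chi_{\fu'}(\pi_i)=-1$, and $\chi_\fv(\pi_i)=0$ for the other $\fv\mid T_0$.
\end{itemize}
Embed $M$ in $K_{w_j}$ by means of $\fw_j$. The group $\cO_{w_j}^\times$ has infinitely many characters of order $p$. So it has a non-zero character $\theta_j$ which kills the finitely many units $\gamma\pi_i$, where $\gamma\in G$ and $(i,\gamma)\neq(j,1)$. Choose $f_v\in K_v$ representing $\chi_v$ for $v\in\Sigma\cup T_0$, and representing an extension of $\theta_j$ to $K_v^\times$ for $v=w_j$.

Third, we add a place $w_*$ which makes these local data come from a global function. Let $\Omega$ be the space of differentials on $C$ with at most simple poles at $\Sigma\cup T_0$ and no other poles. Looking at the residues at the places $\gamma\fw_i$, we see that the sum
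$$
W=\Omega\oplus\bigoplus_{i,\gamma}\F_p\cdot\frac{d(\gamma\pi_i)}{\gamma\pi_i}
$$
is direct inside the space of differentials of $M$. Note that $W$ is a finite set.

Choose $w_*\notin\cE_{2p}$ of large degree which splits completely in $M$, and a place $\fw_*\mid w_*$. The non-zero elements of $W$ then have neither zero nor pole at $\fw_*$. Hence the map
$$
\fm_{w_*}^{-1}/\cO_{w_*}\to\mathrm{Hom}(W,\F_p),\qquad f\mapsto\bigl(\omega\mapsto\Tr_{\F_{w_*}/\F_p}\Res_{\fw_*}(f\omega)\bigr)
$$
is surjective, and it has a non-zero kernel. So there is $f_{w_*}\in K_{w_*}$ with a simple pole which pairs to zero with every $d(\gamma\pi_i)/\gamma\pi_i$ and satisfies
$$
\sum_v\Tr_{\F_v/\F_p}\Res_v(f_v\omega)=0\quad\text{for all }\omega\in\Omega.
$$
Here $f_v=0$ at the places not mentioned so far.

By Serre duality, there is $f\in K$ with $f-f_v\in\fm_v$ for $v\in\Sigma\cup T_0$, and $f-f_v\in\cO_v$ for all other $v$. Let $\chi$ and $L$ be the character and the extension defined by $f$. Then $\chi$ has the prescribed components at $\Sigma\cup T_0$. Outside $\Sigma$, it ramifies exactly at $T_0$, the $w_i$ and $w_*$. If $\deg(w_*)$ is large, then $d(L)\leq 2p\deg(w_*)$.

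Suppose $X(L)\neq\emptyset$. By Proposition \ref{propTrace}, some $P\in X(L)$ has trace $D\in\cD$. Apply (\ref{eqRec}) with $\pi=\pi_i$ and $Q=Q_{\fw_i}$, where $i=(\fu,\fu')$. By construction and (\ref{eqSchmid}), only the terms at $\fu$ and $\fu'$ remain, and they give $Q_\fu=Q_{\fu'}$. Thus the points $Q_\fu$ with $\fu\mid T_0$ are all equal to one point $Q\in Z_D$. By (\ref{eqEquiv}), $Q$ is fixed by $G_K$.

It follows that $P$ and $Q$ have the same reduction at $u=u_Q$. Since $X(K)=\emptyset$, the point $P$ generates $L$, so it is not rational over $K_u$. This contradicts the choice of $\chi_u$.
\end{proof}

\section{Violations of the Hasse principle}

Call a finite extension \emph{polycyclic} if it is a tower of cyclic extensions of prime degree.

\begin{thm}\label{thmTower}
Let $X$ be a curve of positive genus over a global function field $K$, with $X(K)=\emptyset$. Let $S$ be a finite set of places of $K$, and let $E_v/K_v$ be a finite Galois extension for each $v\in S$. There are infinitely many polycyclic extensions $L/K$ such that $X(L)=\emptyset$ and $E_v$ embeds in $L_w$ over $K_v$ whenever $w\mid v\in S$.
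\end{thm}
\begin{proof}
We use induction on $\prod_{v\in S}[E_v:K_v]$, over all ground fields at once. If the product is $1$, the claim follows from Theorem \ref{thmTame}. Otherwise choose $v_0\in S$ with $E_{v_0}\neq K_{v_0}$. Local Galois groups are solvable, so $E_{v_0}$ contains a cyclic extension $E'/K_{v_0}$ of some prime degree $r$.

By Theorem \ref{thmTame} or \ref{thmWild}, there is a cyclic extension $K'/K$ of degree $r$ with $X(K')=\emptyset$, whose completion at $v_0$ is $E'$, and in which the other places of $S$ are inert. Each $v\in S$ has a single place $v'$ of $K'$ above it. Replacing $K$ by $K'$ and $E_v$ by $E_vK'_{v'}$ decreases the product.
\end{proof}

\begin{thm}\label{thmClark}
Let $X$ be a smooth, projective, geometrically connected curve of positive genus over a global function field $K$. If $X(K)=\emptyset$, then $X$ violates the Hasse principle over infinitely many polycyclic extensions of $K$.
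\end{thm}
\begin{proof}
Weil's estimate and Hensel's lemma show that the set $S$ of places $v$ with $X(K_v)=\emptyset$ is finite. Since $X$ is smooth, for $v\in S$ it has a point over a finite Galois extension $E_v/K_v$. Now apply Theorem \ref{thmTower}.
\end{proof}

When one step of the tower suffices, Theorems \ref{thmTame} and \ref{thmWild} also give the degree.

\begin{cor}\label{corPrime}
Let $X$ be as in Theorem \ref{thmClark}, and let $r$ be a prime. Then $X$ violates the Hasse principle over infinitely many cyclic extensions of $K$ of degree $r$ if and only if, for every place $v$, it has a point over a cyclic extension of $K_v$ of degree dividing $r$.
\end{cor}

\begin{example}
Let $X$ be the modular curve of $\cD$-elliptic sheaves attached to a maximal order in a quaternion division algebra over $\F_q(T)$ which is split at infinity. By \cite[Thms.\ 3.1, 4.1 and 5.10]{Pap}, $X$ has no rational points, but it has points over the unramified quadratic extension of every completion. By Corollary \ref{corPrime}, $X$ violates the Hasse principle over infinitely many quadratic extensions as soon as its genus is positive. This was proved in \cite[Thm.\ 7.9]{Pap} for discriminants of degree at least $20$.
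\end{example}

\end{document}
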